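# A DIRECT PROOF THAT AF-ALGEBRAS ARE CROSSED PRODUCTS BY PARTIAL AUTOMORPHISMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Exel's theorem realizing each AF-algebra as the covariance algebra of a partial automorphism of a commutative AF-algebra. The isomorphism is $e_{ij}\mapsto e_{ii}\delta_{i-j}$, and nothing about covariance algebras is used beyond their definition.

## 1. Introduction

A non-zero unital AF-algebra cannot be an ordinary crossed product by $\mathbf Z$, because the Pimsner–Voiculescu sequence [8] would give the implementing unitary a non-zero class in $K_1$. Exel discovered that this obstruction disappears for partial automorphisms, that is, isomorphisms between two ideals. By Theorem (2.6) of [5], every AF-algebra is the covariance algebra of a partial automorphism of a commutative AF-algebra.

His proof is indirect. It constructs circle actions on finite dimensional algebras, shows that they are semi-saturated and regular, and carries these properties to the inductive limit. The isomorphism itself then comes from the structure theorem for circle actions, (4.21) of [4].

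Later work offers two other routes. One may present the AF-algebra by a groupoid [10], recognize that groupoid as the one generated by the Vershik map of an ordered Bratteli diagram [6], and invoke the identification of partial crossed products with groupoid algebras due to Abadie [1] and to Donsig and Hopenwasser [3]. Alternatively, one may use Hossain's theorem on inductive limits of partial crossed products [7]. This requires identifying the finite dimensional crossed products, their connecting maps and the limit action. Like the original proof, both routes rest on a general theorem about crossed products.

The proof of Theorem (2.5) below needs no such theorem. Give the matrix unit $e_{ij}$ the degree $i-j$. On sums of distinct matrix units of one degree, the operations $e\mapsto ee^*$ and $e\mapsto e^*e$ are additive. For this reason both the partial automorphism and the isomorphism can be written down on all the finite dimensional subalgebras at once. A short induction shows that the range is dense, and injectivity comes from the triangle inequality. We use no circle actions, groupoids or covariant representations, and we never have to describe the underlying space or its orbits.

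The ingredients have known sources. Lemma (2.2) is Bratteli's normal form for embeddings [2]. The degree and the partial automorphism are those of [5], and the case of a single matrix algebra is an example in [4]. Matrix units made from projections and powers of the implementing unitary appear in Putnam's work [9], which starts from the dynamics and is the closest antecedent of our formula. The induction giving density follows (4.7) of [4], and (2.4) is the classical compression argument (compare (I.1.3) of [11]). Each of these steps is proved here. Our contribution is only to show that, together with the norm estimate in (2.3), they already give the whole theorem.

Section 2 contains the proof, and Section 3 reads off the odometer description of UHF-algebras. Throughout, an AF-algebra is the closure of an increasing sequence of finite dimensional $C^*$-subalgebras. Neither the algebra nor the inclusions are assumed unital. Ideals are closed and two-sided, and homomorphisms preserve adjoints.

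## 2. The Main Result

We first recall the construction in Section 3 of [4]. Let $\theta\colon I\to J$ be an isomorphism between ideals of a $C^*$-algebra $D$. For $n\in\mathbf Z$ let $D_n$ be the range of $\theta^n$, each power being taken on its largest possible domain. The $D_n$ are ideals, with $D_0=D$, $D_1=J$ and $D_{n+1}=\theta(I\cap D_n)$ for $n\ge0$.

Let $L$ be the Banach $*$-algebra of formal sums $\sum_n a_n\delta_n$, with $a_n\in D_n$, for which the norm $\|\sum_n a_n\delta_n\|_1=\sum_n\|a_n\|$ is finite. Its operations are

$$(a\delta_n)(b\delta_m)=\theta^n\big(\theta^{-n}(a)\,b\big)\delta_{n+m},\qquad (a\delta_n)^*=\theta^{-n}(a^*)\delta_{-n}.\tag{1}$$

**2.1. Definition.** *The covariance algebra $C^*(D,\theta)$ is the enveloping $C^*$-algebra of $L$. That is, it is the Hausdorff completion of $L$ for the seminorm $\|y\|_{\max}=\sup_\pi\|\pi(y)\|$, where $\pi$ runs over the homomorphisms of $L$ into $C^*$-algebras.*

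Now fix an AF-algebra $A$ and finite dimensional $C^*$-subalgebras $A_0\subseteq A_1\subseteq\cdots$ whose union $A_\infty$ is dense. An identification of $A_k$ with a direct sum $\bigoplus_r M_{p_r}$ gives a linear basis $E_k=\{e^r_{ij}\}$ of matrix units. The *degree* of $e=e^r_{ij}$ is $d(e)=i-j$.

**2.2. Lemma.** *The $E_k$ can be chosen so that each $e\in E_k$ is a sum of distinct elements $f_1,\dots,f_t$ of $E_{k+1}$, all of degree $d(e)$. In that case*

$$ee^*=\sum_l f_lf_l^*,\qquad e^*e=\sum_l f_l^*f_l.\tag{2}$$

**Proof.** Choose $E_0$ arbitrarily. Given $E_k$, write $A_{k+1}=\bigoplus_s B(H_s)$. As a representation of $A_k$, each $H_s$ is an orthogonal sum of copies of the irreducible representations $\mathbf C^{p_r}$ and a subspace on which $A_k$ vanishes. List the standard bases of these copies one after another, and finish with an orthonormal basis of the remaining subspace. Let $E_{k+1}$ consist of the matrix units $f^s_{ij}$ of the resulting ordered bases.

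A copy of $\mathbf C^{p_r}$ in $H_s$ that is preceded by $m$ basis vectors contributes the term $f^s_{m+i,m+j}$ to $e^r_{ij}$, and this term has degree $i-j$. Finally, distinct matrix units $f,g\in E_{k+1}$ of equal degree share neither a row nor a column. Hence $fg^*=f^*g=0$, which gives (2). ∎

Fix such a choice. Let $C_k$ be the diagonal subalgebra of $A_k$. Let $I_k$ and $J_k$ be the ideals of $C_k$ spanned, respectively, by the projections $e^*e$ and $ee^*$ with $e\in E_k$ of degree one. The rule

$$\theta_k(e^*e)=ee^*,\qquad\text{that is,}\qquad\theta_k(e^r_{jj})=e^r_{j+1,j+1},$$

is a bijection between their minimal projections, and so defines an isomorphism $\theta_k\colon I_k\to J_k$.

By (2), the sequences $C_k$, $I_k$, $J_k$ increase and $\theta_{k+1}$ extends $\theta_k$. Taking closures of the unions, we get a commutative AF-algebra $D\subseteq A$, ideals $I$ and $J$ of $D$, and an isomorphism $\theta\colon I\to J$. Moving along the diagonal one step at a time gives $\theta^{i-j}(e^r_{jj})=e^r_{ii}$. In other words, every matrix unit $e$ satisfies

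$$\theta^{d(e)}(e^*e)=ee^*\in D_{d(e)}.\tag{3}$$

**2.3. Theorem.** *The formula*

$$\Phi(e)=ee^*\,\delta_{d(e)}\qquad(e\in E_k,\ k\ge0)$$

*determines an isomorphism of $A$ onto $C^*(D,\theta)$, which takes each $a\in D$ to $a\delta_0$.*

**Proof.** By (3) the formula defines a linear map $A_k\to L$ for every $k$. By (2.2) these maps extend one another, so they give a linear map $\Phi\colon A_\infty\to L$. On each $C_k$ it is $a\mapsto a\delta_0$.

*$\Phi$ is a homomorphism.* For $e,f\in E_k$, formulas (1) and (3) give

$$\Phi(e)^*=e^*e\,\delta_{-d(e)}=\Phi(e^*),\qquad \Phi(e)\Phi(f)=\theta^{d(e)}(e^*e\,ff^*)\,\delta_{d(e)+d(f)}.$$

The diagonal matrix units $e^*e$ and $ff^*$ are either orthogonal or equal. If they are orthogonal, both $\Phi(e)\Phi(f)$ and $ef$ vanish. If they are equal, $ef$ is a matrix unit with degree $d(e)+d(f)$ and range projection $ee^*$, so $\Phi(e)\Phi(f)=ee^*\delta_{d(e)+d(f)}=\Phi(ef)$.

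*$\Phi$ has dense range in $L$.* The closure $B$ of the range is a $*$-subalgebra. The matrix units of degrees zero and one show that it contains $D\delta_0$ and $J\delta_1$. If $B$ contains $D_n\delta_n$ for some $n\geq1$, then it contains

$$(\theta(a)\delta_1)(b\delta_n)=\theta(ab)\delta_{n+1}\qquad(a\in I,\ b\in D_n).$$

The products $ab$ span $I\cap D_n$, since positive elements have square roots. So $B$ contains $D_{n+1}\delta_{n+1}$. By induction and by taking adjoints, $B$ contains every $D_n\delta_n$, and hence $B=L$.

*$\Phi$ is isometric for $\|\cdot\|_{\max}$.* Let $x=\sum c_e e$ be a linear combination of elements of $E_k$ of a single degree $n$. Then $\Phi(x)=a\delta_n$ with $a=\sum c_e\,ee^*$. These matrix units share no row or column, so

$$xx^*=\sum|c_e|^2\,ee^*=aa^*,$$

and thus $\|x\|=\|a\|$. Splitting an arbitrary $x\in A_k$ according to degree and applying the triangle inequality, we obtain

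$$\|x\|\le\|\Phi(x)\|_1 .$$

Therefore $\Phi$ is injective and, by density, its inverse extends continuously to a homomorphism $\Psi\colon L\to A$. For $x\in A_k$ it follows that

$$\|x\|=\|\Psi(\Phi(x))\|\le\|\Phi(x)\|_{\max}\le\|x\|.$$

The last inequality holds because each $\pi\circ\Phi$ is a homomorphism on the $C^*$-algebra $A_k$, and so is contractive there.

Thus $\Phi$ induces an isometric homomorphism of $A_\infty$ onto a dense subalgebra of $C^*(D,\theta)$. Its continuous extension to $A$ is the required isomorphism. ∎

In [5] the coefficient algebra is also shown to be maximal abelian. This too can be checked directly.

**2.4. Proposition.** *$D$ is a maximal abelian subalgebra of $A$.*

**Proof.** Suppose $a\in A$ commutes with $D$. Let $q_1,\dots,q_m$ be the diagonal matrix units of $A_k$, and put $q_0=1-q_1-\cdots-q_m$ in the unitization of $A$. The contraction $x\mapsto\sum_{i=0}^m q_ixq_i$ fixes $a$ and maps $A_k$ into $C_k$. Hence $\operatorname{dist}(a,D)\le\operatorname{dist}(a,A_k)$, which tends to zero. ∎

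Gelfand duality now gives Exel's theorem in its original form.

**2.5. Theorem.** *Every AF-algebra $A$ is isomorphic to the covariance algebra of a partial automorphism*

$$\theta\colon C_0(U)\to C_0(V),\qquad\theta(g)=g\circ\varphi,$$

*of $C_0(X)$, where $X$ is a totally disconnected, locally compact Hausdorff space and $\varphi\colon V\to U$ is a homeomorphism between open subsets of $X$. Under the isomorphism, $C_0(X)$ corresponds to a maximal abelian subalgebra of $A$ which is itself AF.*

**Proof.** Write $D=C_0(X)$. Since $D$ is generated by projections, clopen sets separate the points of $X$, so $X$ is totally disconnected. The ideals $I$ and $J$ are $C_0(U)$ and $C_0(V)$ for open sets $U$ and $V$, and the isomorphism $\theta$ is composition with a homeomorphism $\varphi\colon V\to U$. Now apply (2.3) and (2.4). ∎

**2.6. Remark.** The circle action from which [5] starts is now a consequence. Any covariance algebra carries the dual action $a\delta_n\mapsto z^na\delta_n$ of $S^1$. By (3.11), (4.6) and (4.7) of [4], this action has fixed point algebra $D\delta_0$ and is regular and semi-saturated. Under $\Phi$ it becomes the action $e\mapsto z^{d(e)}e$ on $A$. Together with (2.4), this recovers Theorem (2.4) of [5].

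## 3. An Example

Let $n_0,n_1,\dots$ be positive integers, and put $p_0=1$ and $p_{k+1}=n_kp_k$. The UHF-algebra $A$ of type $\prod_i n_i$ is the limit of the algebras $A_k=M_{p_k}$ under the embeddings

$$e^{(k)}_{ij}=\sum_{b=0}^{n_k-1}e^{(k+1)}_{i+bp_k,\;j+bp_k}\qquad(0\le i,j<p_k),$$

where the superscript now records the level. These matrix units already satisfy (2.2).

Let $X=\prod_{i\ge0}\{0,\dots,n_i-1\}$, and for $\beta\in X$ put $j_k(\beta)=\sum_{i<k}\beta_ip_i$. Identify $e^{(k)}_{jj}$ with the characteristic function of the cylinder $\{\beta: j_k(\beta)=j\}$. This respects the embeddings and gives $D=C(X)$.

**3.1. Theorem** ([5], (3.2))**.** *Let $U=X\setminus\{(n_0-1,n_1-1,\dots)\}$ and $V=X\setminus\{(0,0,\dots)\}$. Let $\tau\colon U\to V$ be the odometer, which adds one to the first digit and carries to the right. Then $A$ is isomorphic to the covariance algebra of the partial automorphism $g\mapsto g\circ\tau^{-1}$ of $C(X)$.*

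**Proof.** By (2.3) it suffices to identify $\theta$. The ideal $I$ is the closed span of the $e^{(k)}_{jj}$ with $j<p_k-1$. The corresponding cylinders have union $U$, so $I=C_0(U)$. The cylinders with $j>0$ likewise give $J=C_0(V)$.

Write $\theta(g)=g\circ\varphi$ and let $\beta\in U$. For all large $k$ the number $j=j_k(\beta)$ is less than $p_k-1$, and then

$$e^{(k)}_{j+1,j+1}\big(\varphi^{-1}(\beta)\big)=\theta\big(e^{(k)}_{jj}\big)\big(\varphi^{-1}(\beta)\big)=e^{(k)}_{jj}(\beta)=1.$$

So $j_k(\varphi^{-1}(\beta))=j_k(\beta)+1$ for all large $k$, which says that $\varphi^{-1}=\tau$. ∎

## References

Statements in [4] and [5] are numbered as in the arXiv versions.

[1] F. Abadie, "On partial actions and groupoids," *Proc. Amer. Math. Soc.* **132** (2004), 1037–1047.

[2] O. Bratteli, "Inductive limits of finite dimensional $C^*$-algebras," *Trans. Amer. Math. Soc.* **171** (1972), 195–234.

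[3] A. P. Donsig and A. Hopenwasser, "Analytic partial crossed products," arXiv:math/0305337, 2003.

[4] R. Exel, "Circle actions on $C^*$-algebras, partial automorphisms, and a generalized Pimsner–Voiculescu exact sequence," *J. Funct. Anal.* **122** (1994), 361–401; arXiv:funct-an/9211001.

[5] R. Exel, "Approximately finite $C^*$-algebras and partial automorphisms," *Math. Scand.* **77** (1995), 281–288; arXiv:funct-an/9211004.

[6] R. H. Herman, I. F. Putnam and C. F. Skau, "Ordered Bratteli diagrams, dimension groups and topological dynamics," *Internat. J. Math.* **3** (1992), 827–864.

[7] M. A. Hossain, "Inductive limits of partial crossed products," arXiv:2512.02525, 2025.

[8] M. Pimsner and D. Voiculescu, "Exact sequences for $K$-groups and Ext-groups of certain cross-product $C^*$-algebras," *J. Operator Theory* **4** (1980), 93–118.

[9] I. F. Putnam, "The $C^*$-algebras associated with minimal homeomorphisms of the Cantor set," *Pacific J. Math.* **136** (1989), 329–353.

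[10] J. Renault, "A groupoid approach to $C^*$-algebras," Lecture Notes in Mathematics 793, Springer-Verlag, 1980.

[11] Ş. Strătilă and D. Voiculescu, "Representations of AF-algebras and of the group $U(\infty)$," Lecture Notes in Mathematics 486, Springer-Verlag, 1975.
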